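\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\ff}{\mathfrak f}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Sharp return probability asymptotics\\ on free solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the asymptotic behavior of the logarithm of the return probability,
including the constant, for every symmetric random walk with generating support
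and finite second moment on the free solvable group $\mathbf S_{d,r}$,
$d,r\ge 2$. The result comes from a variational formula that holds on
$\mathbf F_r/[N,N]$ whenever $\mathbf F_r/N$ is infinite and amenable.
We also show that, for every normal subgroup $N$ of infinite index, the
quotients of $\mathbf F_r$ by the derived subgroups of $N$ have the same rough
return probability as the corresponding iterated wreath products.
\end{abstract}

\noindent{\bf Math Subject Classification: 20F69, 60J10, 60B15}

\section{Introduction}
\subsection{The return probability and the invariant $\Phi_G$}
Let $G$ be a finitely generated group with word-length $|\cdot|$. We call a
probability measure $\mu$ on $G$ \emph{adapted} if it is symmetric and its
support generates $G$, and \emph{admissible} if, in addition,
$\sum_g|g|^2\mu(g)<\infty$. The $\mu$-random walk is back at its starting point
at time $n$ with probability $\mu^{(n)}(e)$, where $\mu^{(n)}$ is the $n$-th
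convolution power. The time $n$ is always even, unless we say otherwise.

For monotone functions, $\phi\simeq\psi$ means that
$c_1\psi(c_2t)\le\phi(t)\le c_3\psi(c_4t)$ for some positive constants, and
$\phi\sim\psi$ means that $\phi/\psi\to1$. Pittet and Saloff-Coste \cite{PSC00}
proved that the functions $\mu^{(n)}(e)$, $\mu$ admissible, all lie in one
$\simeq$-class, denoted by $\Phi_G$. When the decay is stretched exponential or
faster, this class does not record the constant in the exponent. That constant is
the subject of this paper.

Two other functions will be used. For symmetric $\mu$, set
$\Delta_\mu f=f-f*\mu$ and
$$\cE_\mu(f)=\langle\Delta_\mu f,f\rangle
=\frac12\sum_{x,y}|f(xy)-f(x)|^2\mu(y).$$
For $\lambda>0$, define
\begin{align*}
\cV_\mu(\lambda)&=\min\{|\supp f|:\ f\ne0,\ \cE_\mu(f)\le\lambda\|f\|_2^2\},\\
\cN_\mu(\lambda)&=\langle\mathbf 1_{[0,\lambda]}(\Delta_\mu)\delta_e,\delta_e\rangle .
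\end{align*}
The first is the inverse of the spectral (or $L^2$-isoperimetric) profile.
The second is the spectral distribution, and
$\mu^{(n)}(e)=\int(1-\lambda)^n\,d\cN_\mu(\lambda)$. See \cite{BPS,SZ16}.

\subsection{Free solvable groups}
Let $\mathbf F_r$ be the free group on $\mathbf s_1,\dots,\mathbf s_r$. Let
$\mathbf S_{d,r}$ be its largest solvable quotient of derived length $d$, so that
$\mathbf S_{1,r}=\Z^r$. Write $\log_{[i]}$ for the $i$-fold iterated logarithm.
The main theorem of Saloff-Coste and Zheng \cite{SZ} states that, for $r\ge2$,
$$\Phi_{\mathbf S_{d,r}}(n)\simeq
\begin{cases}
\exp\left(-n^{r/(r+2)}(\log n)^{2/(r+2)}\right)&\text{if }d=2,\\[2pt]
\exp\left(-n\left(\log_{[d-1]}n/\log_{[d-2]}n\right)^{2/r}\right)&\text{if }d>2.
\end{cases}$$
They attribute the case $d=2$ to Erschler. The published version of their paper
also gives the isoperimetric profiles of these groups up to $\simeq$.
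We determine the constants. Let $\varpi_r$ be the lowest Dirichlet eigenvalue of
$-\sum_i\partial_i^2$ in a Euclidean ball of volume $1$ in $\R^r$.

\begin{theo}\label{th-free}
Let $d,r\ge2$ and let $\mu$ be an admissible measure on $\mathbf S_{d,r}$.
Let $\Sigma$ be the covariance matrix of the image of $\mu$ in $\Z^r$, and set
$\kappa=\frac12\varpi_r(\det\Sigma)^{1/r}$.
\begin{itemize}
\item If $d=2$ then
$$-\log\mu^{(n)}(e)\sim\frac{r+2}{r}\left(\frac{r(r-1)}{2(r+2)}\right)^{2/(r+2)}
(\kappa n)^{r/(r+2)}(\log n)^{2/(r+2)}.$$
\item If $d>2$ then
$$-\log\mu^{(n)}(e)\sim\kappa\,n
\left(\frac{r-1}{r}\,\frac{\log_{[d-1]}n}{\log_{[d-2]}n}\right)^{2/r}.$$
\end{itemize}
In both cases, as $\lambda\to0$,
\begin{equation}\label{free-spec}
\log_{[d-1]}\cV_\mu(\lambda)\sim\log_{[d-1]}\frac1{\cN_\mu(\lambda)}
\sim\frac{r-1}{2}\left(\frac\kappa\lambda\right)^{r/2}\log\frac1\lambda .
\end{equation}
\end{theo}

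Thus the constants depend on $\mu$ only through $\det\Sigma$. To our knowledge,
they were not known for any $d,r\ge2$, even for simple random walk.

\begin{rem}
Take simple random walk and $d=r=2$. Then $\kappa=\pi j_0^2/4$, where $j_0$ is
the first positive zero of the Bessel function $J_0$. By the flow description
recalled in Section \ref{sec-magnus}, the first $n$ steps of simple random walk
on $\Z^2$ cross every edge equally often in the two directions with probability
$$\exp\left(-(1+o(1))\,\frac{j_0}{2}\sqrt{\pi n\log n}\right).$$
\end{rem}

\subsection{The groups $\mathbf F_r/[N,N]$ for arbitrary $N$}
For a normal subgroup $N$ of $\mathbf F_r$, set $N^{(1)}=N$,
$N^{(\ell+1)}=[N^{(\ell)},N^{(\ell)}]$ and
$\Gamma_\ell(N)=\mathbf F_r/N^{(\ell)}$. If $\Gamma_1(N)$ is finite then
$\Gamma_2(N)$ is virtually abelian. If $\Gamma_1(N)$ is not amenable then the
return probability on $\Gamma_2(N)$ decays exponentially \cite{Kesten}.
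The next theorem covers all the remaining cases. For non-increasing functions of
$\lambda$, write $\phi\approx\psi$ if, for each $a>1$,
$$a^{-1}\psi(a\lambda)\le\phi(\lambda)\le a\,\psi(\lambda/a)
\quad\text{for all small enough }\lambda>0.$$
If $\psi$ is regularly varying, this is the same as $\phi\sim\psi$.

\begin{theo}\label{th-var}
Assume that $r\ge2$ and that $\Gamma_1(N)$ is infinite and amenable. Let $\mu$ be
an admissible measure on $\Gamma_2(N)$, with image $\bar\mu$ on $\Gamma_1(N)$. Then
$$-\log\mu^{(n)}(e)\sim\inf_{0<\lambda\le1}
\left\{n\lambda+\frac{r-1}{2}\,\cV_{\bar\mu}(\lambda)\log\frac1\lambda\right\}.$$
Moreover, both $\log\cV_\mu(\lambda)$ and $-\log\cN_\mu(\lambda)$ are
$\approx\frac{r-1}2\cV_{\bar\mu}(\lambda)\log\frac1\lambda$.
\end{theo}

The second assertion is what allows us to pass from $\Gamma_\ell(N)$ to
$\Gamma_{\ell+1}(N)$. Set $W_1(K,G)=K\wr G$ and $W_{j+1}(K,G)=K\wr W_j(K,G)$.

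\begin{theo}\label{th-rough}
Let $r\ge2$ and let $N$ be any normal subgroup of infinite index in
$\mathbf F_r$. For all $\ell\ge2$ and $q\ge1$,
$$\Phi_{\Gamma_\ell(N)}\simeq\Phi_{W_{\ell-1}(\Z^q,\Gamma_1(N))}.$$
In particular, $\Phi_{\Gamma_\ell(N)}$ is the same for all presentations of the
group $\Gamma_1(N)$ on at least two generators.
\end{theo}

In \cite{SZ} this equivalence is obtained for $\ell=2$ when $\Gamma_1(N)$ is
nilpotent, and for particular presentations of polycyclic groups,
Baumslag--Solitar groups and wreath products. For $\ell>2$ it is obtained when
$\Gamma_1(N)$ is free nilpotent, with its standard presentation. (Our references
to \cite{SZ} follow the 2013 arXiv version.) The dependence of
$\Phi_{\Gamma_2(N)}$ on the presentation, observed in \cite[Section 2.2]{SZ},
involves the presentation of $\Z$ on one generator. By Theorem \ref{th-rough},
this is the only exception among infinite groups.

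The theorem also shows that the lower bounds for $\Phi_{\Gamma_\ell(N)}$ listed in
\cite[Section 6.1]{SZ} are all sharp. For instance, for any presentation of a
polycyclic group of exponential growth, we have
$\Phi_{\Gamma_\ell(N)}(n)\simeq\exp(-n/(\log_{[\ell-1]}n)^2)$.

\subsection{Walks with heavy tails}
Our upper bounds on the return probability need no moment condition. Here is one
application. For $\alpha\in(0,2)$, the invariant $\widetilde\Phi_{G,\rho_\alpha}$
of Bendikov and Saloff-Coste \cite{BS} is the best lower bound, up to $\simeq$,
for the return probabilities of all symmetric measures satisfying
\begin{equation}\label{weak}
\sup_{s>0}\ s\,\mu(\{g:(1+|g|)^\alpha>s\})<\infty .
\end{equation}

\begin{theo}\label{th-alpha}
For $d>2$, $r\ge2$ and $\alpha\in(0,2)$,
$$\widetilde\Phi_{\mathbf S_{d,r},\rho_\alpha}(n)\simeq
\exp\left(-n\left(\frac{\log_{[d-1]}n}{\log_{[d-2]}n}\right)^{\alpha/r}\right).$$
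\end{theo}

The lower bound is in \cite[Section 1.4]{SZ}, where the upper bound is posed as a
problem. Bounds of this type for iterated wreath products were proved later in
\cite{SZ16}.

\subsection{Wreath products and earlier work}
The model for Theorem \ref{th-var} is the theorem of Donsker and Varadhan
\cite{DV} on the number of sites visited by a random walk on $\Z^r$. That theorem
and its extensions give precise logarithmic asymptotics for switch-walk-switch
walks on wreath products with base $\Z^r$ \cite{PSC02,SZdv}. They rely on a
scaling limit of the base group and on the independence of the lamps. Over a
general base, the isoperimetric inequalities of Erschler \cite{E03,E06} and their
later versions \cite{SZ16,EZ} give estimates up to $\simeq$. The upper bounds in
\cite{SZ} are reduced to these wreath product estimates by a comparison of
Dirichlet forms, which loses the constant.

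We use no comparison with a wreath product walk. A Fourier transform in the
abelian kernel turns $\cN_\mu$ into the integrated density of states of a random
magnetic operator on the base group. Transforms of this kind are familiar for
lamplighter groups, see \cite{LNW}. The idea of bounding the magnetic energy from
below by the fluxes through short cycles appears in Nakamura's work on Lifshitz
tails in $\Z^2$ \cite{Nak}. What replaces the scaling limit is an estimate for the
range of an arbitrary symmetric Markov chain, Lemma \ref{lem-range}. It loses a
constant factor for each visited site. This is harmless because each site costs a
positive power of $\lambda$.

\subsection{A short guide}
Section 2 recalls the Magnus embedding and identifies $r-1$ as a mean rank.
The lower and upper bounds are proved in Sections 3 and 4, for a class of
subgroups of $\Z^q\wr G$ that contains both $\Gamma_2(N)$ and $\Z^q\wr G$ itself.
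Section 5 deduces Theorem \ref{th-var} and treats the free metabelian groups.
Section 6 iterates Theorem \ref{th-var} to obtain the remaining statements.

\section{The Magnus embedding and the mean rank}
\subsection{Flows}\label{sec-magnus}
Fix an infinite finitely generated group $G$ and $q\ge1$, and set
$E=G\times\{1,\dots,q\}$. An element of $\Z^q\wr G$ is a pair $g=(\ff_g,\bar g)$,
where $\bar g\in G$ and $\ff_g:E\to\Z$ has finite support. The product is given by
$$\ff_{gh}=\ff_g+\tau_{\bar g}\ff_h,\qquad \overline{gh}=\bar g\bar h,\qquad
\text{where }\tau_x\ff(y,i)=\ff(x^{-1}y,i).$$
We say that $\ff$ is \emph{carried by} $U\subset G$ if it vanishes outside
$U\times\{1,\dots,q\}$.

\begin{defin}
A subgroup $\Gamma<\Z^q\wr G$ is \emph{full} if it is finitely generated and
projects onto $G$. For such a group, set $A=\{\ff:(\ff,e)\in\Gamma\}$, and let
$A_U$ be the group of elements of $A$ carried by $U$. The \emph{mean rank} of
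$\Gamma$ is
$$\beta=\sup\left\{\frac{\rank A_U}{|U|}:\ U\subset G\text{ finite and non-empty}\right\}.$$
\end{defin}

Conjugating in $\Gamma$, we see that $\tau_xA=A$ for all $x\in G$. The whole group
$\Z^q\wr G$ is full, with $\beta=q$.

Now let $G=\Gamma_1(N)$ and $q=r$, and let $\bar s_i$ be the image of
$\mathbf s_i$ in $G$. Magnus' theorem \cite{Magnus} says that the homomorphism
$\mathbf F_r\to\Z^r\wr G$ defined by $\mathbf s_i\mapsto(\delta_{(e,i)},\bar s_i)$
has kernel $[N,N]$. So $\Gamma_2(N)$ is a full subgroup.

View $(x,i)\in E$ as the edge from $x$ to $x\bar s_i$ in the Cayley graph of $G$,
loops and multiple edges being allowed. A word representing $g$ traces a path from
$e$ to $\bar g$, and $\ff_g$ counts the signed crossings of each edge by this path.
See \cite{MRUV} and \cite[Section 2.2]{SZ}. The group $A$ consists of all finitely
supported integer circulations. Indeed, such a circulation is a sum of cycles, and
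each cycle can be reached from $e$ along a path that is then retraced.

\subsection{The mean rank}
\begin{lem}\label{lem-beta}
If $G=\Gamma_1(N)$ is infinite and amenable, then $\Gamma_2(N)$ has mean rank $r-1$.
\end{lem}
\begin{proof}
The group $A_U$ is the cycle group of the graph formed by the $r|U|$ edges issued
from $U$. The vertex set of this graph is $U^+=U\cup\bigcup_iU\bar s_i$. If it has
$k$ components, then $\rank A_U=r|U|-|U^+|+k$.

Each component has a vertex outside $U$. Otherwise its vertices would form a finite
non-empty set stable under right multiplication by all the $\bar s_i$, and $G$
would be finite. Hence $k\le|U^+|-|U|$ and
$$r|U|-|U^+|\le\rank A_U\le(r-1)|U|.$$
Along a F\o lner sequence, $|U^+|/|U|\to1$.
\end{proof}

This computation reflects the vanishing of the first $\ell^2$-Betti number of $G$
\cite{CG}. The next lemma is proved by a trace argument that is standard in the
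same theory. Note that the set $U$ in it is arbitrary.

\begin{lem}\label{lem-rank}
Let $\Gamma$ be full and $0<\beta'<\beta$. There are $c_1,\dots,c_p\in A$ such
that, for every finite $U\subset G$, the vectors $\tau_xc_j$, $x\in U$,
$1\le j\le p$, span a space of dimension at least $\beta'|U|$.
\end{lem}
\begin{proof}
Choose $F$ with $\rank A_F\ge\beta'|F|$, and let $c_1,\dots,c_p$ be a basis of
$A_F$. Let $P_F$ be the orthogonal projection of $\ell^2(E)$ onto their span. Its
trace is at least $\beta'|F|$, so some $y\in F$ satisfies
$\sum_i\|P_F\delta_{(y,i)}\|_2^2\ge\beta'$.

Let $P$ be the projection onto the span of the vectors in the statement. For
$x\in U$ we have $P\ge\tau_xP_F\tau_x^{-1}$. Therefore
$$\operatorname{tr}P\ge\sum_{x\in U}\sum_i\|P\delta_{(xy,i)}\|_2^2
\ge|U|\sum_i\|P_F\delta_{(y,i)}\|_2^2\ge\beta'|U|.\qedhere$$
\end{proof}

\subsection{Spectral preliminaries}
We collect a few standard facts. Let $\nu$ be an adapted measure on a group, and
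let $T$ be a unitary representation of that group. Writing $g$ as a product of
elements of $\supp\nu$, we find a constant $C_g$, independent of $T$ and $f$, with
\begin{equation}\label{word}
\|T(g)f-f\|^2\le C_g\cdot\frac12\sum_h\nu(h)\|T(h)f-f\|^2 .
\end{equation}
In particular, $\|f(\cdot\,g)-f\|_2^2\le C_g\cE_\nu(f)$.

The quantity $\cE_\nu(f)$ does not increase when a real function $f$ is replaced by
$|f|$ or by $(f-s)_+$, $s\ge0$. So the minimum defining $\cV_\nu$ may be taken over
$f\ge0$. On an amenable group, $\cV_\nu$ is finite, as one sees by using F\o lner
sets.

On an infinite group, $\cV_\nu(\lambda)\to\infty$ as $\lambda\to0$. Indeed, fix a
set $B$ with $v+1$ elements. If $\|f\|_2=1$ and $|\supp f|\le v$, there are $x$ and
$y\in B$ with $|f(x)|^2\ge1/v$ and $f(xy)=0$. Hence
$\cE_\nu(f)\ge1/(v\max_{y\in B}C_y)$.

\begin{lem}\label{lem-NV}
For $a>1$ and $\lambda>0$, we have $\cN_\nu(a\lambda)\ge(1-1/a)/\cV_\nu(\lambda)$.
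\end{lem}
\begin{proof}
Let $f$ be a unit vector with finite support $\Omega$ and $\cE_\nu(f)\le\lambda$.
Set $\Pi=\mathbf 1_{[0,a\lambda]}(\Delta_\nu)$. Markov's inequality and translation
invariance give
$$1-1/a\le\langle\Pi f,f\rangle\le
\operatorname{tr}(\mathbf 1_\Omega\Pi\mathbf 1_\Omega)=|\Omega|\,\cN_\nu(a\lambda).
\qedhere$$
\end{proof}

\begin{lem}\label{lem-trunc}
On a space with measure $m$, let $f\ge0$ satisfy $\|f\|_2=1$ and $m(f>0)\le v$.
Let $0<\sigma<1/4$, and let $g$ be a real function with $\|f-g\|_2\le\sigma^2$.
Then $u=(g-\sigma v^{-1/2})_+$ satisfies
$$m(u>0)\le(1+\sigma^2)v,\qquad\|u\|_2\ge1-2\sigma .$$
\end{lem}
\begin{proof}
By Chebyshev's inequality, $m(u>0,\ f=0)\le\sigma^4v/\sigma^2$. On $\{f>0\}$ we
have $|u-f|\le|g-f|+\sigma v^{-1/2}$, so $\|u\|_2\ge1-\sigma^2-\sigma$.
\end{proof}

\medskip\noindent{\bf Standing assumptions.} In Sections 3, 4 and 5.1, the group
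$G$ is infinite and amenable, and $\Gamma<\Z^q\wr G$ is full with $\beta>0$. The
measure $\mu$ is adapted on $\Gamma$, and $\bar\mu$ is its image on $G$. We set
\begin{equation}\label{def-Theta}
\Theta(\lambda)=\frac\beta2\,\cV_{\bar\mu}(\lambda)\log\frac1\lambda,\qquad
I(n)=\inf_{0<\lambda\le1}\{n\lambda+\Theta(\lambda)\}.
\end{equation}
The function $\Theta$ is finite and non-increasing on $(0,1]$, and tends to
infinity at $0$. Hence $I(n)\to\infty$ and $I(n)=o(n)$. For large $n$, the infimum
can be restricted to any given neighborhood of $0$. By monotonicity,
\begin{equation}\label{I-min}
I(n)\ge\min\{n\lambda,\Theta(\lambda)\},\qquad0<\lambda\le1 .
\end{equation}

\section{Lower bounds on the return probability}
The test function below is a smooth version of the F\o lner couples of
\cite{CGP,E06}. To get the right constant, we use lamps of size $\lambda^{-1/2}$
and count only the points that lie in one coset of $\Gamma$.

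\begin{pro}\label{pro-test}
Assume that $\mu$ is admissible. For each $a>1$ and all small enough $\lambda$,
$$\log\cV_\mu(a\lambda)\le a\,\Theta(\lambda).$$
\end{pro}
\begin{proof}
Fix $\sigma\in(0,1/4)$. The constants $C_1,C_2,\dots$ do not depend on $\lambda$ or
$\sigma$. Set $v=\cV_{\bar\mu}(\lambda)$. Choose $f\ge0$ on $G$ with $\|f\|_2=1$,
$\cE_{\bar\mu}(f)\le\lambda$ and support $\Omega$ of size $v$. For $g\in\Gamma$,
let $D_g$ be the smallest subset of $G$ that carries $\ff_g$.

\smallskip\emph{Step 1: long jumps.} We claim that
\begin{equation}\label{long}
\sum_{x:\ xD_g\not\subset\Omega}f(x)^2\le C_1|g|^2\lambda,\qquad g\in\Gamma .
\end{equation}
Let $S$ be the symmetric generating set that defines $|\cdot|$ on $\Gamma$. Let
$B\subset G$ be a finite set containing $\bar s$ and $D_s$ for all $s\in S$. The
function $\nabla f(x)=\max_{y\in B}|f(xy)-f(x)|$ satisfies
$\|\nabla f\|_2^2\le C_1\lambda$, by (\ref{word}).

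Write $g=g_1\cdots g_k$ with $g_j\in S$ and $k=|g|$, and set $y_0=e$,
$y_j=\bar g_1\cdots\bar g_j$. Then $\ff_g=\sum_{j<k}\tau_{y_j}\ff_{g_{j+1}}$. Thus
$\|\ff_g\|_2\le C_2|g|$ and $D_g\subset\bigcup_{j<k}y_jB$. If
$xD_g\not\subset\Omega$, then $f$ vanishes at some point of some $xy_jB$, and so
$f(x)\le\sum_{j<k}\nabla f(xy_j)$. The triangle inequality in $\ell^2(G)$ now gives
(\ref{long}).

\smallskip\emph{Step 2: the test function.} Choose $k_0$ with
$C_1\sum_{|g|>k_0}|g|^2\mu(g)\le\sigma$, and set
$$D=\bigcup_{|g|\le k_0}D_g,\qquad u=(f-\sigma v^{-1/2})_+,\qquad
U=\Omega\cup(\supp u)D .$$
Then $1-\sigma\le\|u\|_2\le1$ and $\cE_{\bar\mu}(u)\le\lambda$. If $u(x)>0$ and
$xy\notin\Omega$, then $|f(xy)-f(x)|^2>\sigma^2/v$. By (\ref{word}), for each
$y\in D$ there are at most $C_y\lambda v/\sigma^2$ such points $x$. The finite set
$D$ does not depend on $\lambda$, so $|U|\le(1+\sigma)v$ when $\lambda$ is small.

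Let $M\ge1$ be an integer. Let $\phi\in\ell^2(\Z)$ be the non-negative unit vector
that is proportional to $\sin(\pi j/(M+1))$ on $\{1,\dots,M\}$ and vanishes
elsewhere. We have
$\|\phi(\cdot+1)-\phi\|_2^2=2-2\cos(\pi/(M+1))\le10/M^2$. Therefore
\begin{equation}\label{phi}
1\ge\langle\phi,\phi(\cdot+j)\rangle\ge\max\{0,\,1-5j^2/M^2\},\qquad j\in\Z .
\end{equation}
If $\ff$ is carried by $U$, set $\chi(\ff)=\prod_{x\in U}\prod_i\phi(\ff(x,i))$.
Otherwise set $\chi(\ff)=0$. Define $\Psi$ on the whole group $\Z^q\wr G$ by
$$\Psi(\ff,x)=\chi(\ff)u(x).$$
Note that $\|\Psi\|_2=\|u\|_2$.

\smallskip\emph{Step 3: its energy.} View $\mu$ as a measure on $\Z^q\wr G$, and set
$$\gamma(x,g)=\langle\chi,\chi(\cdot+\tau_x\ff_g)\rangle\in[0,1].$$
Since $\tau_{x\bar g}\ff_{g^{-1}}=-\tau_x\ff_g$, we have
$\gamma(x\bar g,g^{-1})=\gamma(x,g)$. Using this and the symmetry of $\mu$, we get
\begin{align*}
\cE_\mu(\Psi)&=\cE_{\bar\mu}(u)+\sum_{x,g}\mu(g)u(x)u(x\bar g)(1-\gamma(x,g))\\
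&\le\lambda+\sum_{x,g}\mu(g)u(x)^2(1-\gamma(x,g)).
\end{align*}
If $xD_g\subset U$, then (\ref{phi}) gives $1-\gamma(x,g)\le5\|\ff_g\|_2^2/M^2$.
By the second moment condition, these terms contribute at most $C_3/M^2$.

In every other non-zero term, $|g|>k_0$ and $xD_g\not\subset\Omega$. Since $u\le f$,
these terms contribute at most $\sigma\lambda$, by (\ref{long}). With
$M=\lceil(C_3/(\sigma\lambda))^{1/2}\rceil$, we obtain
\begin{equation}\label{ray}
\cE_\mu(\Psi)\le(1+2\sigma)(1-\sigma)^{-2}\lambda\,\|\Psi\|_2^2 .
\end{equation}

\smallskip\emph{Step 4: restriction to a coset.} Both sides of (\ref{ray}) are sums
over the left cosets of $\Gamma$. So there is $w$ for which the function
$g\mapsto\Psi(wg)$ on $\Gamma$ is non-zero and satisfies (\ref{ray}).

If $(\ff,x)$ and $(\ff',x)$ both lie in $w\Gamma\cap\supp\Psi$, then
$\ff'-\ff\in A_U$. An affine space of dimension $k$ contains at most $M^k$ points
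with all coordinates in $\{1,\dots,M\}$, because it projects injectively onto some
$k$ of the coordinates. Hence
$$\log|w\Gamma\cap\supp\Psi|\le\log v+\beta(1+\sigma)v\log M
\le(1+2\sigma)\Theta(\lambda)$$
for small $\lambda$. It remains to choose $\sigma$ small in terms of $a$.
\end{proof}

\begin{cor}\label{cor-low}
If $\mu$ is admissible, then $-\log\mu^{(n)}(e)\le(1+o(1))I(n)$.
\end{cor}
\begin{proof}
Choose $\lambda_n$ with $n\lambda_n+\Theta(\lambda_n)\le I(n)+1$. Then
$\lambda_n\to0$. For $a>1$ and large even $n$, Lemma \ref{lem-NV} and Proposition
\ref{pro-test} give
$$\mu^{(n)}(e)\ge(1-a^2\lambda_n)^n\cN_\mu(a^2\lambda_n)
\ge(1-1/a)\,e^{-a^3n\lambda_n-a\Theta(\lambda_n)} .$$
Since $I(n)\to\infty$ and $a>1$ is arbitrary, the result follows.
\end{proof}

\section{Upper bounds on the return probability}
No moment condition is assumed in this section.

\subsection{A random magnetic operator}
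Let $\theta\in(\R/\Z)^E$ have independent uniform coordinates. We write $\mathbb P$
and $\mathbb E$ for the corresponding probability and expectation. For an
integer-valued finitely supported $\ff$, the pairing
$\langle\theta,\ff\rangle\in\R/\Z$ is well defined. The formula
$$T_\theta(g)f(x)=\exp\bigl(2\pi i\langle\theta,\tau_x\ff_g\rangle\bigr)f(x\bar g)$$
defines a unitary representation of $\Gamma$ on $\ell^2(G)$. Set
$$H_\theta=\mathrm{Id}-\sum_g\mu(g)T_\theta(g).$$
This operator is self-adjoint, with quadratic form
$\frac12\sum_g\mu(g)\|T_\theta(g)f-f\|_2^2$.

The expectation $\mathbb E\langle T_\theta(g)\delta_e,\delta_e\rangle$ is $1$ if
$g=e$ and $0$ otherwise. Therefore the averaged spectral measure of $H_\theta$ at
$\delta_e$ has the same moments as $d\cN_\mu$, and
\begin{equation}\label{ids}
\cN_\mu(\lambda)=\mathbb E\,\Pi_\theta(e,e),\qquad\text{where }
\Pi_\theta=\mathbf 1_{[0,\lambda]}(H_\theta).
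\end{equation}
Let $K_t=\exp(-t\Delta_{\bar\mu})$. This is a symmetric, left-invariant Markov
kernel on $G$. Expanding in powers of $\mathrm{Id}-H_\theta$ gives
\begin{equation}\label{dia}
|e^{-tH_\theta}(x,y)|\le K_t(x,y).
\end{equation}

Call a measurable random operator $V_\theta$ \emph{covariant} if
$V_{\tau_y\theta}(yx,yx')=V_\theta(x,x')$. Call a random set $Z_\theta\subset G$
covariant if $Z_{\tau_y\theta}=yZ_\theta$. The operators $H_\theta$ and $\Pi_\theta$
are covariant. The next lemma is the usual comparison of von Neumann dimensions.

\begin{lem}\label{lem-dim}
Let $Z_\theta$ be a covariant random set. Assume that, for every $\theta$, no
non-zero function in the range of $\Pi_\theta$ vanishes on $Z_\theta$. Then
$\cN_\mu(\lambda)\le\mathbb P(e\in Z_\theta)$.
\end{lem}
\begin{proof}
Let $V$ be the partial isometry in the polar decomposition of $D=\mathbf 1_Z\Pi$.
It is the strong limit of $D(D^*D+1/j)^{-1/2}$ as $j\to\infty$, so it is covariant.
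We have $VV^*\le\mathbf 1_Z$ and, by hypothesis, $V^*V=\Pi$. By (\ref{ids}) and the
translation invariance of $\mathbb P$,
$$\cN_\mu(\lambda)=\sum_x\mathbb E|V(x,e)|^2=\sum_x\mathbb E|V(e,x^{-1})|^2
=\mathbb E\,(VV^*)(e,e)\le\mathbb P(e\in Z).\qedhere$$
\end{proof}

\subsection{The range of a symmetric Markov chain}
Let $K$ be a symmetric Markov kernel on a countable set. Let $\mathbf P_x$ be the
law of the chain $(X_i)$ started at $x$, and set $R_m=\{X_0,\dots,X_m\}$. For a set
$\Omega$, write $K^\Omega=\mathbf 1_\Omega K\mathbf 1_\Omega$, an operator on
$\ell^2$.

The next bound is uniform in $K$. This matters, because we will apply it to $K_t$
with $t\to\infty$. The proof sorts paths by their first-entrance tree, the tree
that also appears in the Aldous--Broder algorithm \cite{Aldous}.

\begin{lem}\label{lem-range}
Assume that $\|K^\Omega\|\le b$ whenever $|\Omega|\le k$. Then, for all $x$, all
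$m\ge k$ and all $z\in(0,1)$,
$$\mathbf P_x(|R_m|\le k)\le\sum_{j<k}\binom mj4^jb^{m-j}\le(4/z)^k(b+z)^m .$$
\end{lem}
\begin{proof}
Fix $j<k$, and consider a path $x=x_0,\dots,x_m$ that visits exactly $j+1$ points.
Let $J\subset\{1,\dots,m\}$ be the set of the $j$ times at which it reaches a new
point. The edges $x_{i-1}\to x_i$, $i\in J$, form a tree $\mathsf t$ rooted at $x$.
The vertex set $\Omega$ of this tree is the range of the path. Let $d_y$ be the
number of children of $y$, and set
$$w(\mathsf t)=\prod_{y\to y'}K(y,y'),\qquad
B_{\mathsf t}(y,y')=\begin{cases}d_y^{-1/2}&\text{if $y\to y'$ is an edge of }\mathsf t,\\
0&\text{otherwise.}\end{cases}$$
Each vertex has at most one parent, so the non-zero rows of $B_{\mathsf t}$ are
orthonormal. Hence $\|B_{\mathsf t}\|\le1$.

Set $M_i=B_{\mathsf t}$ for $i\in J$ and $M_i=K^\Omega$ for $i\notin J$. Each edge
of $\mathsf t$ corresponds to exactly one time in $J$. So the probability of the
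path is
$$w(\mathsf t)\prod_{y:\,d_y\ge1}d_y^{d_y/2}\ \prod_{i=1}^mM_i(x_{i-1},x_i).$$
All matrix entries are non-negative, and $d^{d/2}\le d!$. Therefore the paths with
given $J$ and $\mathsf t$ have total probability at most
$$w(\mathsf t)\prod_yd_y!\ \langle\delta_x,M_1\cdots M_m\mathbf 1_\Omega\rangle
\le w(\mathsf t)\prod_yd_y!\ \sqrt{j+1}\ b^{m-j}.$$

The factor $\prod_yd_y!$ counts the ways of ordering the children of every vertex.
Thus $\sum_{\mathsf t}w(\mathsf t)\prod_yd_y!$ is a sum over rooted plane trees with
$j$ edges and over their injective labelings that send the root to $x$. Fix a plane
tree, drop the injectivity, and sum over the labels starting from the leaves. The
result is $1$, since $K$ is Markov. The number of plane trees is
$\binom{2j}{j}/(j+1)\le4^j/(j+1)$, and there are $\binom mj$ choices for $J$. This
proves the first inequality. The second follows from $4^j\le(4/z)^kz^j$.
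\end{proof}

For $K=K_t$, the hypothesis of Lemma \ref{lem-range} can be read off from
$\cV_{\bar\mu}$ with almost no loss.

\begin{lem}\label{lem-smooth}
Let $0<\sigma<1/4$ and $t>0$. Assume that
$$(1+\sigma^2)k<\cV_{\bar\mu}\bigl(\sigma^4t^{-1}(1-2\sigma)^{-2}\bigr).$$
Then $\|K_t^\Omega\|\le1-\sigma^4$ whenever $|\Omega|\le k$.
\end{lem}
\begin{proof}
Otherwise there is a unit vector $f\ge0$ with $|\supp f|\le k$ and
$\langle f-K_tf,f\rangle\le\sigma^4$. Set $g=K_{t/2}f$. For $s\ge0$, both
$(1-e^{-s/2})^2$ and $se^{-s}$ are at most $1-e^{-s}$. By the spectral theorem,
$\|f-g\|_2\le\sigma^2$ and $\cE_{\bar\mu}(g)\le\sigma^4/t$.

Lemma \ref{lem-trunc} then gives a function $u$ with $|\supp u|\le(1+\sigma^2)k$,
$\|u\|_2\ge1-2\sigma$ and $\cE_{\bar\mu}(u)\le\sigma^4/t$. This contradicts the
assumption.
\end{proof}

\subsection{The bottom of the spectrum}
\begin{pro}\label{pro-lif}
For each $a>1$ and all small enough $\lambda$,
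$$-\log\cN_\mu(\lambda)\ge a^{-1}\Theta(a\lambda).$$
\end{pro}
\begin{proof}
Fix $\sigma\in(0,1/4)$, and set
$$b=1-\sigma^4,\qquad z=\sigma^5/4,\qquad\beta'=(1-\sigma)\beta .$$
Choose an integer $L\ge1$ with $(8/z)(b+z)^L\le(b+2z)^L$. Let $c_1,\dots,c_p$ be
given by Lemma \ref{lem-rank}. None of these choices depends on $\lambda$. Next, set
$$t=(1-\sigma)\sigma^4/\lambda,\qquad
\lambda'=(1-\sigma)^{-1}(1-2\sigma)^{-2}\lambda .$$
Let $k$ be the largest integer with $(1+\sigma^2)k<\cV_{\bar\mu}(\lambda')$. For
small $\lambda$ we have $k\ge1$. Set $m=Lk$. For the chain with kernel $K_t$,
Lemmas \ref{lem-range} and \ref{lem-smooth} give
\begin{equation}\label{small-range}
\mathbf P_x(|R_m|\le k)\le\bigl((4/z)(b+z)^L\bigr)^k\le\tfrac12(b+2z)^m .
\end{equation}

\emph{Step 1: functions of low energy live where the fluxes are small.}
The operator $T_\theta((c_j,e))$ is multiplication by the function
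$x\mapsto\exp(2\pi i\langle\theta,\tau_xc_j\rangle)$. By (\ref{word}), there is
$C=C(\sigma)$ such that every unit vector $f$ in the range of $\Pi_\theta$ satisfies
$$\sum_x|f(x)|^2\sum_j\bigl|e^{2\pi i\langle\theta,\tau_xc_j\rangle}-1\bigr|^2
\le C\lambda .$$
Set $\delta=\sqrt{C\lambda}/(2z)$, which is less than $1/2$ for small $\lambda$.
Define the covariant set
$$Q=\{x\in G:\ \operatorname{dist}(\langle\theta,\tau_xc_j\rangle,\Z)\le\delta
\text{ for all }j\}.$$
Since $|e^{2\pi is}-1|\ge4\operatorname{dist}(s,\Z)$, we get
$\|f\mathbf 1_{G\setminus Q}\|_2\le z/2$. Also,
$$\langle e^{-tH_\theta}f,f\rangle\ge1-t\lambda=b+4z .$$
As $e^{-tH_\theta}$ is a contraction, replacing $f$ by $f\mathbf 1_Q$ lowers this
inner product by at most $z$. By (\ref{dia}),
\begin{equation}\label{low-energy}
\bigl\langle K_t(|f|\mathbf 1_Q),|f|\mathbf 1_Q\bigr\rangle\ge b+3z .
\end{equation}

\emph{Step 2: the set $Q$ is sparse.} Suppose that the integer vectors
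$\ff_1,\dots,\ff_l$ are linearly independent. Then the variables
$\langle\theta,\ff_i\rangle$ are independent and uniform, because every non-trivial
character of $(\R/\Z)^l$ has mean zero under their joint law. Lemma \ref{lem-rank}
therefore gives, for every finite $U\subset G$,
\begin{equation}\label{sparse}
\mathbb P(U\subset Q)\le(2\delta)^{\beta'|U|}.
\end{equation}
Define a second covariant set by
$$Z=\left\{x\in G:\ \mathbf P_x(R_m\subset Q,\ |R_m|>k)>\tfrac12(b+2z)^m\right\}.$$
The chain is independent of $\theta$, and $b\ge1/2$. So Markov's inequality,
Fubini's theorem and (\ref{sparse}) give
\begin{equation}\label{Z}
\mathbb P(e\in Z)\le2(b+2z)^{-m}(2\delta)^{\beta'(k+1)}
\le\bigl(2^L(2\delta)^{\beta'}\bigr)^{k+1}.
\end{equation}

\emph{Step 3: no function of low energy vanishes on $Z$.} Set $Y=Q\setminus Z$. For
$x\in Y$, the bound (\ref{small-range}) and the definition of $Z$ give
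$$\mathbf P_x(R_m\subset Y)\le(b+2z)^m .$$
These probabilities are the row sums of the symmetric non-negative matrix
$(K_t^Y)^m$. By Schur's test, $\|K_t^Y\|^m=\|(K_t^Y)^m\|\le(b+2z)^m$.

Suppose that a unit vector $f$ in the range of $\Pi_\theta$ vanishes on $Z$. Then
$|f|\mathbf 1_Q$ is supported in $Y$, and (\ref{low-energy}) gives
$\|K_t^Y\|\ge b+3z$, a contradiction. Hence Lemma \ref{lem-dim} applies, and
$\cN_\mu(\lambda)\le\mathbb P(e\in Z)$.

\smallskip
For small $\lambda$ we have $2^L(2\delta)^{\beta'}\le\lambda^{(1-\sigma)\beta'/2}$.
Moreover, $k+1\ge\cV_{\bar\mu}(\lambda')/(1+\sigma^2)$. Thus (\ref{Z}) yields
$$-\log\cN_\mu(\lambda)\ge\frac{(1-\sigma)^2}{1+\sigma^2}\cdot\frac\beta2\,
\cV_{\bar\mu}(\lambda')\log\frac1\lambda .$$
If $\sigma$ is small enough in terms of $a$, the right-hand side is at least
$a^{-1}\Theta(a\lambda)$.
\end{proof}

\begin{cor}\label{cor-up}
We have $-\log\mu^{(n)}(e)\ge(1-o(1))I(n)$. Further, for each $a>1$ and all small
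enough $\lambda$, we have $\log\cV_\mu(\lambda)\ge a^{-1}\Theta(a\lambda)$.
\end{cor}
\begin{proof}
The second statement follows from Lemma \ref{lem-NV} and Proposition
\ref{pro-lif}, applied with a smaller value of $a$.

For the first, let $n$ be even. Since $\mu^{(n-1)}(e)\ge0$,
$$\int_{(1,2]}(1-\lambda)^n\,d\cN_\mu\le\int_{(1,2]}|1-\lambda|^{n-1}\,d\cN_\mu
\le\int_{[0,1]}(1-\lambda)^{n-1}\,d\cN_\mu .$$
Hence
$$\mu^{(n)}(e)\le6\int e^{-n\lambda}\,d\cN_\mu(\lambda)
=6\int_0^\infty ne^{-n\lambda}\cN_\mu(\lambda)\,d\lambda .$$
Fix $a>1$, and choose $\lambda_0<1/a$ so that Proposition \ref{pro-lif} holds on
$(0,\lambda_0]$. On this interval,
$$n\lambda+a^{-1}\Theta(a\lambda)\ge(1-1/a)n\lambda+a^{-2}I(n).$$
It follows that
$$\mu^{(n)}(e)\le\frac{6a}{a-1}\,e^{-I(n)/a^2}+6e^{-n\lambda_0}.$$
We conclude by using $I(n)\to\infty$ and $I(n)=o(n)$.
\end{proof}

\section{Two sided bounds on $\Gamma_2(N)$}
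\subsection{The variational formula}
\begin{theo}\label{th-full}
Let $G$ be infinite and amenable, and let $\Gamma<\Z^q\wr G$ be full with mean rank
$\beta>0$. Let $\mu$ be admissible on $\Gamma$. With $\Theta$ and $I$ as in
{\em(\ref{def-Theta})},
$$-\log\mu^{(n)}(e)\sim I(n),\qquad\log\cV_\mu\approx\Theta,\qquad
-\log\cN_\mu\approx\Theta .$$
\end{theo}
\begin{proof}
The three quantities are bounded from below in Proposition \ref{pro-lif} and
Corollary \ref{cor-up}. The first two are bounded from above in Corollary
\ref{cor-low} and Proposition \ref{pro-test}. The upper bound for the third follows
from Proposition \ref{pro-test} and Lemma \ref{lem-NV}.
\end{proof}

By Lemma \ref{lem-beta}, Theorem \ref{th-var} is the special case
$\Gamma=\Gamma_2(N)$.

\subsection{The free metabelian groups}
We need the Faber--Krahn inequality on $\Z^r$ in asymptotic form. Statements of this
kind are classical, and we include a proof that uses only a second moment.

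\begin{lem}\label{lem-FK}
Let $\nu$ be admissible on $\Z^r$, with covariance matrix $\Sigma$, and set
$\kappa=\frac12\varpi_r(\det\Sigma)^{1/r}$. Then
$\cV_\nu(\lambda)\sim(\kappa/\lambda)^{r/2}$ as $\lambda\to0$.
\end{lem}
\begin{proof}
Set $\mathcal Q(u)=\frac12\int_{\R^r}\langle\Sigma\nabla u,\nabla u\rangle$. After
the substitution $x=\Sigma^{1/2}y$, the Faber--Krahn inequality \cite{Henrot} reads
\begin{equation}\label{FK}
\mathcal Q(u)\ge\kappa\operatorname{vol}(O)^{-2/r}\|u\|_2^2,\qquad u\in H_0^1(O),
\end{equation}
for bounded open sets $O$. The constant is attained on a suitable ellipsoid $O_1$
of volume $1$.

Fix $a>1$, and choose $\varphi\in C_c^\infty(O_1)$ with $\|\varphi\|_2=1$ and
$\mathcal Q(\varphi)<a\kappa$. Set $f_R(x)=\varphi(x/R)$ for $x\in\Z^r$. As
$R\to\infty$, we have $|\supp f_R|\le(1+o(1))R^r$ and $R^{-r}\|f_R\|_2^2\to1$.

For each $y\in\Z^r$, the quantity $R^{2-r}\|f_R(\cdot+y)-f_R\|_2^2$ tends to
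$\int\langle y,\nabla\varphi\rangle^2$. Splitting $y$ into unit steps shows that it
is at most $C|y|^2$, uniformly in $R\ge1$. By dominated convergence,
$R^{2-r}\cE_\nu(f_R)\to\mathcal Q(\varphi)$. The choice $R=(a\kappa/\lambda)^{1/2}$
gives $\cV_\nu(\lambda)\le(1+o(1))(a\kappa/\lambda)^{r/2}$.

Conversely, let $f\ge0$ be a unit vector with $\cE_\nu(f)\le\lambda$ and
$|\supp f|=v=\cV_\nu(\lambda)$. With
$\hat f(\xi)=\sum_xf(x)e^{-i\langle x,\xi\rangle}$, we have
$$\cE_\nu(f)=(2\pi)^{-r}\int_{[-\pi,\pi]^r}(1-\hat\nu)|\hat f|^2 .$$
Fix $\sigma\in(0,1/4)$. Choose $\delta\in(0,\pi)$ so that, for $|\xi|\le\delta$,
$$\tfrac12\langle\Sigma\xi,\xi\rangle\le(1+\sigma)(1-\hat\nu(\xi)),\qquad
S(\xi):=\prod_i\frac{\sin(\xi_i/2)}{\xi_i/2}\ge1-\sigma^4/4 .$$
Let $g$ be the function on $\R^r$ with Fourier transform
$\hat f\,\mathbf 1_{\{|\xi|\le\delta\}}$. It is real and smooth, it vanishes at
infinity, and $\mathcal Q(g)\le(1+\sigma)\lambda$. Since $\nu$ is adapted,
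$1-\hat\nu$ is bounded below on $[-\pi,\pi]^r\setminus\{|\xi|<\delta\}$. Hence
$1-C_\delta\lambda\le\|g\|_2^2\le1$.

Let $\tilde f$ be equal to $f(x)$ on the unit cube centered at $x$. Its Fourier
transform is $S\hat f$. So, for small $\lambda$,
$$\|\tilde f-g\|_2^2\le1+\|g\|_2^2-2(1-\sigma^4/4)\|g\|_2^2\le\sigma^4 .$$
Apply Lemma \ref{lem-trunc} to $\tilde f$ and $g$, and insert the resulting
function $u$ in (\ref{FK}). Since $\mathcal Q(u)\le\mathcal Q(g)$, we get
$$\kappa\bigl((1+\sigma^2)v\bigr)^{-2/r}(1-2\sigma)^2\le(1+\sigma)\lambda .$$
As $\sigma$ is arbitrary, this is the required lower bound on $v$.
\end{proof}

For the rest of the proof of Theorem \ref{th-free}, set
$$\Xi(\lambda)=\frac{r-1}{2}\left(\frac\kappa\lambda\right)^{r/2}\log\frac1\lambda .$$

\begin{proof}[Proof of Theorem \ref{th-free} for $d=2$]
By Lemma \ref{lem-FK}, $\Theta\sim\Xi$. Since $\Xi$ is regularly varying, Theorem
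\ref{th-var} gives (\ref{free-spec}).

Set $\varepsilon_n=(n^{-1}\log n)^{2/(r+2)}$, so that
$\log(1/\varepsilon_n)\sim\frac2{r+2}\log n$. Locally uniformly in $s>0$,
$$\frac{\Theta(s\varepsilon_n)}{n\varepsilon_n}\longrightarrow Bs^{-r/2},
\qquad\text{where }B=\frac{r-1}{r+2}\,\kappa^{r/2}.$$
As $\Theta$ is monotone, very small and very large values of $s$ play no role in
the infimum. Therefore
$$\frac{I(n)}{n\varepsilon_n}\longrightarrow\min_{s>0}\{s+Bs^{-r/2}\}
=\frac{r+2}{r}\left(\frac{rB}{2}\right)^{2/(r+2)} .$$
Since $n\varepsilon_n=n^{r/(r+2)}(\log n)^{2/(r+2)}$, this is the stated formula.
\end{proof}

\section{Iteration and the groups $\mathbf S_{d,r}$ with $d>2$}
Since $\Gamma_{\ell+1}(N)=\Gamma_2(N^{(\ell)})$, the results above apply at every
level of the tower, always with $\beta=r-1$. Images of adapted measures are adapted,
and images of admissible measures are admissible.

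\subsection{Free solvable groups}
Given $\mu$ on $\mathbf S_{d,r}$, let $\mu_j$ be its image on $\mathbf S_{j,r}$,
$1\le j\le d$. Set
$$\Theta_j(\lambda)=\frac{r-1}2\,\cV_{\mu_j}(\lambda)\log\frac1\lambda .$$
The function $I$ attached to $\mu$ is the one built from $\Theta_{d-1}$. Below,
$\log_{[0]}$ is the identity.

\begin{proof}[Proof of Theorem \ref{th-free} for $d>2$]
We show by induction that $\log_{[j-1]}\Theta_j\sim\Xi$ for $1\le j\le d$. For
$j=1$, this is Lemma \ref{lem-FK}. Assume that it holds for some $j<d$. By Theorem
\ref{th-var}, both $\log\cV_{\mu_{j+1}}$ and $-\log\cN_{\mu_{j+1}}$ are
$\approx\Theta_j$. Applying $\log_{[j-1]}$ and using the regular variation of $\Xi$,
we obtain
$$\log_{[j]}\cV_{\mu_{j+1}}\sim\log_{[j]}(1/\cN_{\mu_{j+1}})\sim\Xi .$$
In particular, $\log\cV_{\mu_{j+1}}$ grows at least like a power of $1/\lambda$, so
$\log\Theta_{j+1}\sim\log\cV_{\mu_{j+1}}$. This completes the induction and proves
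(\ref{free-spec}).

Now set
$$\lambda_n=\kappa\left(\frac{r-1}{r}\,
\frac{\log_{[d-1]}n}{\log_{[d-2]}n}\right)^{2/r}.$$
Then $\log(1/\lambda_n)\sim\frac2r\log_{[d-1]}n$. So, for fixed $s>0$,
$$\log_{[d-2]}\Theta_{d-1}(s\lambda_n)\sim\Xi(s\lambda_n)\sim s^{-r/2}\log_{[d-2]}n .$$
If $s<1$, then $\Theta_{d-1}(s\lambda_n)\ge n$ for large $n$, and (\ref{I-min})
gives $I(n)\ge sn\lambda_n$. If $s>1$, then $\Theta_{d-1}(s\lambda_n)\le n^\eta$ for
some $\eta<1$ and all large $n$, and so $I(n)\le(s+o(1))n\lambda_n$. Hence
$I(n)\sim n\lambda_n$, and Theorem \ref{th-var} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-alpha}]
The lower bound is in \cite[Section 1.4]{SZ}. For the upper bound, it suffices to
find one symmetric measure that satisfies (\ref{weak}) and has the stated decay.
Let $s_i$ be the image of $\mathbf s_i$ in $\mathbf S_{d,r}$. As in \cite{SZ}, take
$$\mu=\frac{c_\alpha}{r}\sum_{i=1}^r\sum_{m\in\Z}(1+|m|)^{-1-\alpha}\delta_{s_i^m},$$
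where $c_\alpha$ is the normalizing constant. This measure is adapted and satisfies
(\ref{weak}).

On $[-\pi,\pi]^r$ we have $1-\hat\mu_1(\xi)\ge c|\xi|^\alpha$, and so
$\cN_{\mu_1}(\lambda)\le C\lambda^{r/\alpha}$. By Lemma \ref{lem-NV},
$\cV_{\mu_1}(\lambda)\ge c'\lambda^{-r/\alpha}$. Corollary \ref{cor-up} needs no
moment condition, and it gives
$\log\Theta_{j+1}(\lambda)\ge\frac12\Theta_j(2\lambda)$ for small $\lambda$. By
induction,
$$\log_{[d-2]}\Theta_{d-1}(\lambda)\ge c''\lambda^{-r/\alpha}\log(1/\lambda).$$
Set $\lambda_n=s(\log_{[d-1]}n/\log_{[d-2]}n)^{\alpha/r}$. If the constant $s>0$ is
small enough, then $\Theta_{d-1}(\lambda_n)\ge n$ for large $n$. Now (\ref{I-min})
and Corollary \ref{cor-up} give $-\log\mu^{(n)}(e)\ge(1-o(1))n\lambda_n$.
\end{proof}

\subsection{Arbitrary presentations}
To prove Theorem \ref{th-rough}, we must absorb the factor $\beta$ into a change of
the time scale. The following lemma makes this possible on every group. The
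analogous property of the F\o lner function appears as a hypothesis in \cite{E03}.
The way a finite subgroup is produced in the proof goes back to Fournier
\cite{Fournier}.

\begin{lem}\label{lem-double}
Let $\nu$ be an adapted measure on an infinite, finitely generated, amenable group
$G$. For all small enough $\lambda$,
$$\cV_\nu(10^4\lambda)\le(1-10^{-4})\,\cV_\nu(\lambda).$$
Hence, for each $B$, there is $C$ such that
$\cV_\nu(\lambda/C)\ge B\,\cV_\nu(\lambda)$ for small $\lambda$.
\end{lem}
\begin{proof}
Set $\sigma=1/100$ and $v=\cV_\nu(\lambda)$, and assume that the inequality fails at
$\lambda$. Then
\begin{equation}\label{fail}
|\supp u|\le(1-\sigma^2)v\quad\Longrightarrow\quad
\|u\|_2^2\le\sigma^2\cE_\nu(u)/\lambda .
\end{equation}
We will show that $\lambda$ is bounded below. Let $f\ge0$ be a unit vector with
$\cE_\nu(f)\le\lambda$ and support $\Omega$ of size $v$.

\smallskip\emph{Step 1: $f$ is almost flat.} Let $s>0$ be the least number with
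$|\{f>s\}|\le(1-\sigma^2)v$. Then $|\{f\ge s\}|>(1-\sigma^2)v$, so $s^2v\le2$.
Applying (\ref{fail}) to $(f-s)_+$, we get
$$\|f-s\mathbf 1_\Omega\|_2^2\le\sigma^2+s^2\sigma^2v\le3\sigma^2 .$$
It follows that $\|f-v^{-1/2}\mathbf 1_\Omega\|_2\le4\sigma$. By the Cauchy--Schwarz
inequality, the probability measure $f^2$ is within $4\sigma$ of the uniform measure
on $\Omega$ in total variation.

\smallskip\emph{Step 2: almost periods of $\Omega$.} Set
$\mathsf d(g)=1-|\Omega\cap g\Omega|/v$. This function is symmetric and subadditive.
Let $H=\{g:\mathsf d(g)<\sigma^2\}$ and $f_g(x)=f(x)f(gx)$. For each $y\in G$,
$$\sum_g\langle f_g,f_g(\cdot\,y)\rangle=\langle f,f(\cdot\,y)\rangle^2 .$$
Since $1-c^2\le2(1-c)$ for real $c$, this gives $\sum_g\|f_g\|_2^2=1$ and
$\sum_g\cE_\nu(f_g)\le2\lambda$. The support of $f_g$ has $(1-\mathsf d(g))v$
elements. So (\ref{fail}) yields
\begin{equation}\label{periods}
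\sum_{g\notin H}\|f_g\|_2^2\le2\sigma^2 .
\end{equation}
If $X,Y$ are independent with law $f^2$, then $YX^{-1}$ has law
$g\mapsto\|f_g\|_2^2$. If instead they are independent and uniform on $\Omega$, then
$YX^{-1}$ has law $\mathsf m(g)=(1-\mathsf d(g))/v$. By Step 1 and (\ref{periods}),
$\mathsf m(H)\ge1-2\sigma^2-8\sigma\ge0.9$. In particular, $|H|\ge0.9\,v$.

\smallskip\emph{Step 3: a finite subgroup.} Suppose that
$2\sigma^2\le\mathsf d(g)<4\sigma^2$. Then $gH$ is disjoint from $H$, and
$\mathsf m(gH)\ge0.9(1-5\sigma^2)>0.1$. This is impossible. Therefore
$H'=\{g:\mathsf d(g)<2\sigma^2\}$ is a subgroup. It is finite, being contained in
$\Omega\Omega^{-1}$.

By (\ref{periods}), some coset $H'x$ has mass at least $1-2\sigma^2$ for the measure
$f^2$. Fix a finite generating set $S\subset\supp\nu$. As $G$ is infinite, there is
$y\in S$ such that $H'xy$ is disjoint from $H'x$. Then
$$\|f-f(\cdot\,y)\|_2\ge\sqrt{1-2\sigma^2}-\sqrt2\,\sigma\ge1/2 .$$
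Hence $\lambda\ge\cE_\nu(f)\ge\frac18\min_{y\in S}\nu(y)$.
\end{proof}

\begin{pro}\label{pro-comp}
Let $\Gamma$ and $\Gamma'$ be full subgroups of positive mean rank over infinite
amenable groups $G$ and $G'$. Let $\mu$ and $\mu'$ be admissible measures on them.
If $\cV_{\bar\mu}\simeq\cV_{\bar\mu'}$ near $0$, then $\cV_\mu\simeq\cV_{\mu'}$ near
$0$, and $\Phi_\Gamma\simeq\Phi_{\Gamma'}$.
\end{pro}
\begin{proof}
Let $\Theta,I$ and $\Theta',I'$ be the corresponding functions (\ref{def-Theta}).
By the hypothesis and Lemma \ref{lem-double}, there is an integer $C\ge1$ such that
$4\Theta(C\lambda)\le\Theta'(\lambda)$ for small $\lambda$. Theorem \ref{th-full}
then gives, for small $\lambda$,
$$\log\cV_\mu(4C\lambda)\le2\Theta(2C\lambda)\le\tfrac12\Theta'(2\lambda)
\le\log\cV_{\mu'}(\lambda).$$
Also, for small $\lambda$,
$$4Cn\lambda+\Theta'(\lambda)\ge4\bigl(nC\lambda+\Theta(C\lambda)\bigr)\ge4I(n).$$
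Hence $I'(4Cn)\ge4I(n)$ for large $n$. By Theorem \ref{th-full} again,
$\mu'^{(4Cn)}(e)\le\mu^{(n)}(e)$ for large even $n$. The reverse bounds follow by
exchanging the two groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-rough}]
Set $G=\Gamma_1(N)$. If $G$ is not amenable, then neither of the two groups is, and
both sides are $\simeq e^{-n}$ by Kesten's theorem \cite{Kesten}.

Assume that $G$ is amenable. By (\ref{word}), on any finitely generated group, the
$\simeq$-class of $\cV_\nu$ is the same for all finitely supported adapted measures
$\nu$. The group $\Gamma_{j+1}(N)$ is full over $\Gamma_j(N)$, with mean rank
$r-1>0$. The group $W_j(\Z^q,G)$ is full over $W_{j-1}(\Z^q,G)$, with mean rank
$q>0$. All these groups are infinite and amenable, and both towers start from
$\Gamma_1(N)=W_0(\Z^q,G)=G$. Applying Proposition \ref{pro-comp} for
$j=1,\dots,\ell-1$, with finitely supported measures, proves the theorem.
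\end{proof}

\end{document}
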